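\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\title{A short proof of the degree sequence theorem for perfect matchings in $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowtell and Hyde found a family of degree sequence conditions that force a perfect matching in a $3$-graph, each strengthening the asymptotic vertex degree threshold of H\`an, Person and Schacht. We give a short proof of their theorem which quotes only K\H{o}nig's theorem. Their iterated swapping and its case analysis are replaced by one extremal choice of matching and one count. The proof in fact needs only a single degree sequence, which lies below every sequence in their family.
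\end{abstract}

\maketitle

\section{Introduction}

A \emph{perfect matching} in a $3$-uniform hypergraph (or \emph{$3$-graph}) is a partition of its vertex set into edges. Deciding whether one exists is NP-complete, so it is natural to look for sufficient conditions. The most studied of these concern degrees, where the \emph{degree} $d(v)$ of a vertex $v$ counts the edges containing it. The minimum degree that forces a perfect matching was found asymptotically by H\`an, Person and Schacht.

\begin{thm}[H\`an, Person and Schacht \cite{hps}]\label{thm:hps}
Let $\gamma>0$ and let $n\in 3\mathbb{N}$ be sufficiently large in terms of $\gamma$. Every $n$-vertex $3$-graph with minimum degree at least $\left(\frac59+\gamma\right)\binom n2$ has a perfect matching.
\end{thm}

The exact threshold for large $n$ is due to K\"uhn, Osthus and Treglown \cite{kot} and, independently, Khan \cite{khan}. In another direction, one may follow P\'osa's theorem on Hamilton cycles \cite{posa} and let some of the vertices fall below the threshold. Results of this type for graph tilings include those of Treglown \cite{tregs} and of Hyde, Liu and Treglown \cite{hlt}. Building on their ideas, Bowtell and Hyde showed that a third of the vertices in Theorem~\ref{thm:hps} may have much smaller degree.

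\begin{thm}[Bowtell and Hyde \cite{bh}]\label{thm:bh}
Let $\gamma>0$, let $n\in3\mathbb{N}$ be sufficiently large in terms of $\gamma$, and let $q\le(1-\sqrt{2/3})n$ be a positive integer. An $n$-vertex $3$-graph has a perfect matching if its degree sequence $d_1\le\dots\le d_n$ satisfies
$$d_i\ge\begin{cases}
\left(\frac13+\gamma\right)\binom n2+iq & \text{if } 1\le i\le q,\\
\left(\frac49+\gamma\right)\binom n2 & \text{if } q<i\le \frac n3,\\
\left(\frac59+\gamma\right)\binom n2 & \text{if } \frac n3<i.
\end{cases}$$
\end{thm}

The proof in \cite{bh}, which is the only one we know of, finds an almost-perfect matching and completes it by absorption. Most of the work lies in the first step. Pairs of matching edges are sorted into $55$ types, and a case analysis shows when such a pair allows uncovered vertices to be swapped for vertices later in the degree sequence. Two polynomial inequalities show that a swap is available. After many swaps, enough vertices of high degree are uncovered for the proof of Theorem~\ref{thm:hps} to take over.

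We give a short proof of Theorem~\ref{thm:bh} that uses no result of \cite{bh} or \cite{hps}. Nor does it use fractional matchings, regularity, concentration inequalities or a general tiling theorem such as that of Lang \cite{lang}. With no extra work it gives the following stronger statement.

\begin{thm}\label{thm:main}
Let $\gamma>0$, let $n\in3\mathbb{N}$ be sufficiently large in terms of $\gamma$, and put $r:=\lfloor(1-\sqrt{2/3})n\rfloor$. An $n$-vertex $3$-graph $H$ has a perfect matching if its degree sequence $d_1\le\dots\le d_n$ satisfies
$$d_i\ge\begin{cases}
\left(\frac13+\gamma\right)\binom n2+i^2 & \text{if } 1\le i\le r,\\
\left(\frac49+\gamma\right)\binom n2 & \text{if } r<i\le \frac n3,\\
\left(\frac59+\gamma\right)\binom n2 & \text{if } \frac n3<i.
\end{cases}$$
\end{thm}

This implies Theorem~\ref{thm:bh} for all $q$ at once, since $i^2\le iq$ when $i\le q$, and $i^2\le n^2/25\le\frac19\binom n2$ when $q<i\le r$.

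\subsection{Paper organisation}

We keep the two-step plan of \cite{hps} and \cite{bh}. In Section~\ref{sec:apm} we find a matching that misses only a bounded number of vertices. This rests on a lemma about graphs, proved in Section~\ref{sec:count}. The idea of swapping vertices along the degree sequence comes from \cite{bh,hlt,tregs}. What is new is that we reduce the swapping to a single graph, in which the possible swaps can be counted without regard to the types of the vertices. In Section~\ref{sec:absorbing} we absorb the remaining vertices and deduce Theorem~\ref{thm:main}. Section~\ref{sec:comments} discusses two questions from \cite{bh}.

\subsection{Preliminary definitions and notation}

Throughout, $n\in3\mathbb{N}$, $N:=\binom n2$, and $r$ is as in Theorem~\ref{thm:main}. The $3$-graph $H$ has vertex set $[n]:=\{1,\dots,n\}$, labelled so that $d(i)=d_i$. A vertex $v$ is \emph{big} if $v>n/3$. The \emph{link} $L_v$ is the set of pairs $ab$ with $vab\in E(H)$, so $|L_v|=d(v)$. We write $H[A]$ and $H\setminus A$ for the $3$-graphs induced on $A$ and on $[n]\setminus A$, and $V(M)$ for the set of vertices covered by a matching $M$. The number of edges of a graph $G$ is $e(G)$. K\H{o}nig's theorem states that in a bipartite graph the largest number of disjoint edges equals the smallest number of vertices meeting all edges.

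\section{The almost-perfect matching}\label{sec:apm}

In the following theorem, the set $A$ stands for the vertices that will be put aside for absorption.

\begin{thm}\label{thm:almost}
Let $\gamma>0$, let $K\ge10/\gamma$ be a multiple of $3$, and let $n$ be sufficiently large in terms of $\gamma$ and $K$. Suppose that
$$d_i\ge\begin{cases}
\left(\frac13+\gamma\right)N+\min\{i^2,N/9\} & \text{if } i\le \frac n3,\\
\left(\frac59+\gamma\right)N & \text{if } i>\frac n3.
\end{cases}$$
Then for every $A\subseteq[n]$ with $|A|\le\sqrt n$ and $|A|\in3\mathbb{Z}$, some matching in $H\setminus A$ misses fewer than $K$ vertices of $H\setminus A$.
\end{thm}

We shall show that if a suitably chosen matching misses $K$ vertices, then one of them has too small a degree. The next definition and lemma give the upper bounds on its link.

\begin{define}
Let $P$ be a family of disjoint triples. A pair $uv$ is \emph{crossing} if $u\in e$ and $v\in f$ for distinct $e,f\in P$. Given a graph $G$, such a pair is \emph{free} if two disjoint edges of $G$ cover $(e\cup f)\setminus\{u,v\}$.
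\end{define}

\begin{lem}\label{lem:count}
Let $P$ be a family of $m$ disjoint triples, and let $G$ be a graph all of whose edges are crossing pairs. Suppose that, for each $t\le5$, no union of $t$ members of $P$ contains $t+1$ disjoint edges of $G$. Then
\begin{enumerate}
\item[(i)] $e(G)\le3\binom m2+\varphi$, where $\varphi$ is the number of free pairs;
\item[(ii)] $e(G)\le5\binom m2+4m$.
\end{enumerate}
\end{lem}

We postpone the proof of the lemma to Section~\ref{sec:count}.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Define a non-decreasing weight function by $w(v):=v$ for $v\le n/3$ and $w(v):=n$ for big $v$. Among the largest matchings in $H\setminus A$, let $M$ minimise $\sum_{v\in V(M)}w(v)$. Suppose for a contradiction that $M$ misses a set $X\subseteq[n]\setminus A$ of size $K$. Extend $M$ to a partition $P$ of $[n]\setminus(A\cup X)$ into triples. (As in the phantom matchings of \cite{bh}, the added triples need not be edges.) With $m:=|P|$, we have $m\le n/3$ and $\binom m2\le N/9$.

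\smallskip
\noindent\textbf{Step 1: choosing a vertex.}
For $x\in X$, let $G_x$ be the graph of those crossing pairs that lie in $L_y$ for at least six vertices $y\in X$ with $y\le x$. If a crossing pair lies in $L_x$ but not in $G_x$, then $x$ is among the first five vertices of $X$ whose links contain it. By averaging, we can therefore fix $x\in X$ such that $G:=G_x$ contains all but at most $5N/K\le\gamma N/2$ of the crossing pairs in $L_x$. A pair that is not crossing meets $A\cup X$ or lies in a member of $P$, so there are at most $(\sqrt n+K+1)n$ such pairs. As $n$ is large,
\begin{equation}\label{eq:lower}
e(G)>d(x)-\gamma N+2n.
\end{equation}

\smallskip
\noindent\textbf{Step 2: swapping.}
Given at most six disjoint edges of $G$, we can greedily extend them to disjoint edges of $H\setminus A$ using distinct vertices $y\in X$ with $y\le x$. If the union of $t\le5$ members of $P$ contained $t+1$ disjoint edges of $G$, we could thus enlarge $M$ by deleting at most $t$ edges and adding $t+1$. Hence Lemma~\ref{lem:count} applies to $G$.

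Now let $uv$ be a free pair, with $u\in e\in P$ and $v\in f\in P$. In the same way we find two disjoint edges of $H$ covering $(e\cup f)\setminus\{u,v\}$ and two vertices $y,y'\in X$ with $y,y'\le x$. Adding them to $M\setminus\{e,f\}$ gives a matching $M'$ in $H\setminus A$. Since $M$ is largest, we must have $e,f\in M$ and $|M'|=|M|$. So $V(M')$ arises from $V(M)$ by exchanging $u,v$ for $y,y'$, and the choice of $M$ gives
\begin{equation}\label{eq:free}
w(u)+w(v)\le w(y)+w(y')\le2w(x).
\end{equation}

\smallskip
\noindent\textbf{Step 3: counting.}
If $x$ is big, then Lemma~\ref{lem:count}(ii) gives $e(G)\le\frac59N+2n$, contradicting \eqref{eq:lower}. So $x\le n/3$, and $2w(x)=2x<n$. By \eqref{eq:free}, every free pair $uv$ has $u,v\le n/3$ and $u+v\le2x$. The first condition allows $\binom{n/3}2\le N/9$ pairs. The second allows $\sum_{u=1}^{x-1}(2x-2u)\le x^2$ pairs, counting each by its smaller element $u$. Hence Lemma~\ref{lem:count}(i) gives $e(G)\le\frac13N+\min\{x^2,N/9\}$, again contradicting \eqref{eq:lower}.
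\end{proof}

\section{Proof of Lemma~\ref{lem:count}}\label{sec:count}

Part (i) takes the place of the case analysis in \cite{bh}, and uses the standard device of splitting a complete bipartite graph into perfect matchings. The configuration of five triples in part (ii) appears in the proof of \cite[Claim 3]{kot}, which follows the approach of \cite{hps}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
(i) For every two triples $e,f\in P$, split the nine pairs between them into three perfect matchings. This partitions the crossing pairs into $3\binom m2$ classes of size three. By the hypothesis with $t=2$, each class contains at most two edges of $G$. If it contains two, then its third pair is free. Summing over the classes proves (i).

(ii) Draw an arrow $e\to f$ if two vertices of $e$ are each adjacent to all three vertices of $f$. There are no three disjoint edges between two triples, so by K\H{o}nig's theorem some two vertices meet all edges between them. Hence there are at most six such edges. If there are six, then the two vertices lie in the same triple and give an arrow. It thus suffices to show that there are at most $4m$ arrows.

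Suppose there are more. Then more than $m$ arrows point to triples that receive at least four arrows, and two of these arrows have the same tail, say $e\to f$ and $e\to f'$. Choose $g\to f$ with $g\notin\{e,f'\}$, and then $g'\to f'$ with $g'\notin\{e,f,g\}$. We can match $f$ to one vertex of $e$ and two vertices of $g$, and then match $f'$ to another vertex of $e$ and two vertices of $g'$. This gives six disjoint edges within five triples, a contradiction.
\end{proof}

\section{Absorbing}\label{sec:absorbing}

We finish with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs}. The absorbers are those of \cite{hps}, and we count them as in \cite{bh}. Since only boundedly many vertices have to be absorbed, two simplifications are possible. We need so few absorbers that randomly chosen ones are already disjoint. We can also reserve big vertices in advance, so we need no control over which vertices are left uncovered.

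\begin{lem}\label{lem:absorbing}
Let $\gamma>0$, let $K\in3\mathbb{N}$, and let $n$ be sufficiently large in terms of $\gamma$ and $K$. Suppose that $d_i\ge(\frac13+\gamma)N$ for all $i$, that $d_i\ge(\frac49+\gamma)N$ for $i>r$, and that $d_i\ge(\frac59+\gamma)N$ for $i>n/3$. Then there is a set $A\subseteq[n]$ with $|A|\le\sqrt n$ and $|A|\in3\mathbb{Z}$ such that $H[A\cup W]$ has a perfect matching whenever $W\subseteq[n]\setminus A$, $|W|\le K$ and $|W|\in3\mathbb{Z}$.
\end{lem}

\begin{proof}
Call an ordered triple $T=(v_1,v_2,v_3)$ of distinct vertices \emph{good} if $v_2$ and $v_3$ are big. An \emph{absorber} for $T$ is a tuple $(u_2,a_2,b_2,u_3,a_3,b_3)\in[n]^6$ such that
$$u_2u_3\in L_{v_1},\qquad a_2b_2\in L_{u_2}\cap L_{v_2},\qquad a_3b_3\in L_{u_3}\cap L_{v_3}.$$
If its entries are distinct, they have the perfect matching $\{u_2a_2b_2,\,u_3a_3b_3\}$. If they also avoid $T$, then together with $T$ they have the perfect matching $\{v_1u_2u_3,\,v_2a_2b_2,\,v_3a_3b_3\}$.

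Let $T$ be good. There are $\binom{n-r}2\ge\frac{n^2}3-\frac n2=\frac23N-\frac n6$ pairs $u_2u_3$ with $u_2,u_3>r$, so at least $\gamma N-n/6$ of them lie in $L_{v_1}$. For any such pair and $j\in\{2,3\}$,
$$|L_{u_j}\cap L_{v_j}|\ge\left(\tfrac49+\gamma\right)N+\left(\tfrac59+\gamma\right)N-N=2\gamma N.$$
Thus each of the ordered pairs $(u_2,u_3)$, $(a_2,b_2)$, $(a_3,b_3)$ can in turn be chosen in at least $\gamma n^2/2$ ways. So $T$ has at least $cn^6$ absorbers, where $c:=(\gamma/2)^3$.

Put $s:=\lceil n^{1/3}\rceil$ and form $K$ lists of $s$ tuples each, choosing all the tuples independently and uniformly from $[n]^6$. The probability that two of the $6Ks$ entries coincide is at most $(6Ks)^2/n$. The probability that some list has no absorber for some good triple is at most $Kn^3(1-c)^s$. Both bounds tend to $0$, so we may fix lists for which neither event occurs. Discard every tuple that is not an absorber for any good triple. Let $A$ consist of the entries of the remaining tuples, together with a set $R$ of $2K$ further big vertices. Then $|A|\in3\mathbb{Z}$ and $|A|\le6Ks+2K\le\sqrt n$.

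Given $W$, group each of its vertices with two vertices of $R$, and split the other $2(K-|W|)$ vertices of $R$ into triples. This partitions $W\cup R$ into at most $K$ good triples. Cover the $j$th of them, together with an absorber for it from the $j$th list, by three edges. Cover each unused tuple by its own two edges. The result is a perfect matching of $H[A\cup W]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K:=3\lceil4/\gamma\rceil$, and take $A$ from Lemma~\ref{lem:absorbing}. By Theorem~\ref{thm:almost}, some matching $M$ in $H\setminus A$ leaves a set $W:=[n]\setminus(A\cup V(M))$ of fewer than $K$ vertices. Since $n$, $|A|$ and $|V(M)|$ are multiples of $3$, so is $|W|$. Hence $H[A\cup W]$ has a perfect matching, and its union with $M$ is a perfect matching of $H$.
\end{proof}

\section{Concluding discussion and remarks}\label{sec:comments}

\subsection{Other vertex degree sequences}

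Steps 1 and 2 in the proof of Theorem~\ref{thm:almost} use only that $w$ is non-decreasing, so other weights give other degree sequences. For example, Bowtell and Hyde \cite[Section 5.1]{bh} raise the possibility of replacing the term $iq$ in Theorem~\ref{thm:bh} by $\sum_{j=1}^{i}(q-j)$. This is indeed possible for every $q\le r$. Take $w(v):=v$ for $v\le q$, $w(v):=n$ for $q<v\le n/3$, and $w(v):=2n$ for big $v$. If $x\le q$, then by \eqref{eq:free} each free pair lies in $[q]$ and has its smaller element below $x$, so there are at most $\sum_{j=1}^x(q-j)$ free pairs. If $q<x\le n/3$, then no free pair contains a big vertex, so there are at most $N/9$. The rest of the proof is unchanged.

\subsection{The number of vertices below the $4/9$ barrier}

Theorem~\ref{thm:almost} allows about $n/(3\sqrt2)$ vertices to have degree less than $(\frac49+\gamma)N$, whereas Theorem~\ref{thm:main} allows $r$. The same gap occurs in \cite{bh}, where it is asked whether it can be closed. We do not settle this here. The value of $r$ enters our proof only when counting the pairs $u_2u_3$ in Lemma~\ref{lem:absorbing}.

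\end{document}
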